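# A short proof of Tsuchioka's determinant formula, without vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchioka computed the Shapovalov determinants of the basic representation of a simply-laced untwisted quantum affine algebra, and deduced the graded Cartan determinants of the symmetric groups. His proof depends on Drinfeld's loop presentation and on an integral form of the vertex operator construction. We prove the full theorem directly from the Chevalley generators, uniformly in types A, D and E. The only inner products that have to be calculated come from a short $\mathfrak{sl}_2$ computation.

## 1. Introduction

Let $X=(a_{ij})_{i,j\in I}$, with $I=\{1,\dots,n\}$, be a Cartan matrix of type A, D or E. Let $U$ be the quantum group over $\mathbb Q(q)$ of type $X^{(1)}$, with Chevalley generators $e_i,f_i$ for $i\in I\cup\{0\}$. Write $W$ for the Weyl group and $\delta$ for the null root, and put $\mathcal A=\mathbb Z[q,q^{-1}]$.

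For a dominant integral weight $\Lambda$, let $V(\Lambda)$ be the irreducible module with highest weight vector $u_\Lambda$. Its Lusztig lattice $V(\Lambda)^{\mathcal A}$ is generated from $u_\Lambda$ by the divided powers $e_i^{(k)},f_i^{(k)}$. Let $*$ be the $\mathbb Q(q)$-linear anti-involution of $U$ that exchanges $e_i$ and $f_i$ and fixes the Cartan part. The *Shapovalov form* is the symmetric bilinear form on $V(\Lambda)$ with
$$\langle u_\Lambda,u_\Lambda\rangle=1,\qquad \langle xu,u'\rangle=\langle u,x^*u'\rangle .$$

Put $[a]_s=(q^{as}-q^{-as})/(q^s-q^{-s})$, $[a]=[a]_1$ and $[X]_s=([a_{ij}]_s)_{i,j\in I}$. Let $\mathrm{Par}_n(d)$ be the set of $n$-tuples $\lambda=(\lambda^{(1)},\dots,\lambda^{(n)})$ of partitions of total size $d$, and let $m_s$ denote the number of parts equal to $s$. Define
$$N_{d,s}=\sum_{\lambda\in \mathrm{Par}_n(d)}m_s(\lambda^{(1)})=\sum_{\sigma\vdash d}\frac{m_s(\sigma)}{n}\prod_{t\ge1}\binom{m_t(\sigma)+n-1}{m_t(\sigma)} .$$
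The two sums agree: $n$ times either one counts the parts equal to $s$ in all elements of $\mathrm{Par}_n(d)$.

**Theorem 1** (Tsuchioka [Ts]). *For all $w\in W$ and $d\ge0$, the Gram determinant of the Shapovalov form in an $\mathcal A$-basis of $V(\Lambda_0)^{\mathcal A}_{w\Lambda_0-d\delta}$ equals*
$$D_d=\prod_{s=1}^d(\det[X]_s)^{N_{d,s}}$$
*up to a factor in $q^{2\mathbb Z}$.*

### Previous work

Brundan and Kleshchev [BK1] proved the case $q=1$. Tsuchioka's proof follows their method. It uses:

- Drinfeld's presentation of $U$, as established by Beck [Be];
- the Frenkel–Jing vertex operator realization of $V(\Lambda_0)$ [FJ];
- Chari and Jing's determination of the Lusztig lattice in that realization [CJ], which relies on the integrality results of Beck, Chari and Pressley [BCP];
- a monomial basis theorem, to compare bilinear and sesquilinear forms;
- the boson–fermion correspondence over $\mathbb Z$.

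I know of no other proof that covers all three types. In type A, the formulas of Chuang–Tan [CT] and Leclerc–Miyachi [LM] give the canonical basis of certain weight spaces explicitly, and Evseev and Tsuchioka [ET] have determined the invariant factors over $\mathbb Q[q,q^{-1}]$.

### What is new

The contribution of this paper is a proof of Theorem 1 that uses none of the five ingredients above, and no result of [Ts]. Its inputs are the general facts on quantum Kac–Moody algebras listed in §2, the classical weight multiplicities of the basic representation, and the Cauchy identity.

We use explicit monomials $P_{i,k}=f_{j_h}^{(k)}\cdots f_{j_1}^{(k)}$ of weight $-k\delta$, and apply their products to a suitable extremal vector. There are three points.

1. For weight reasons, the inner products of these vectors factor into inner products of single monomials. The factors do not depend on the extremal vector (§3).
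2. We may therefore compute each factor on an extremal vector where $\mathfrak{sl}_2$ theory gives it at once (§4).
3. The resulting Gram determinant has the same lowest term as that of the canonical basis. Hence our vectors are automatically a basis of the lattice (§5).

The proof also gives an explicit monomial $\mathcal A$-basis, with its Gram matrix, for a weight space in each $W$-orbit.

Several ideas are borrowed. The weights are the RoCK weights of Rouquier and Chuang–Kessar [CK]. The monomials are Gelfand–Graev words, as in [KM, EK]; Kleshchev [Kl] evaluates Shapovalov forms on such words in type $A^{(2)}_{2\ell}$. The algebra $S$ in §3 is an elementary version of the semicuspidal Hopf algebra in [McN]. Almost orthonormality is used to recognize integral bases in [BCP]. The symmetric function calculation in §5 is essentially that of [BK1, Hi].

## 2. Standard facts

Write $\mu\cdot\nu$ for the invariant form, normalized by $\alpha_i\cdot\alpha_i=2$. On the root lattice it is positive semidefinite with radical $\mathbb Z\delta$. Let $Q^+=\sum_{i=0}^n\mathbb N\alpha_i$, and write $\gamma_0$ for the coefficient of $\alpha_0$ in $\gamma$. The element $K_\gamma$ acts on weight $\mu$ by $q^{\mu\cdot\gamma}$.

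Let $\mathbf f=\bigoplus_{\gamma\in Q^+}\mathbf f_\gamma$ be the subalgebra generated by the $f_i$, graded by $|f_i|=\alpha_i$. Our $q$ and $K_\gamma$ are $v^{-1}$ and $\tilde K_{-\gamma}$ in Lusztig's book [L].

**(A) Weights.** The annihilator of $u_\Lambda$ in $\mathbf f$ is $\sum_i\mathbf f f_i^{\Lambda\cdot\alpha_i+1}$, and $V(\Lambda)$ has the classical character [L, §§3.5, 6.2, 33.1]. So every weight $\nu$ satisfies $\nu\cdot\nu\le\Lambda\cdot\Lambda$, and
$$\dim V(\Lambda_0)_{w\Lambda_0-d\delta}=|\mathrm{Par}_n(d)|$$
[Kac, Propositions 11.4 and 12.13].

**(B) Canonical bases** [L, §§14.4, 19.1, 19.3, 28.1]. The bar involution of $V(\Lambda)$ inverts $q$, fixes $u_\Lambda$, and commutes with all $e_i,f_i$. Each $V(\Lambda)^{\mathcal A}_\nu$ has a bar-invariant $\mathcal A$-basis, the canonical basis, such that
$$q^{d(\nu)}\langle b,b'\rangle\in\delta_{bb'}+q\mathbb Z[q],\qquad d(\nu)=\tfrac12(\Lambda\cdot\Lambda-\nu\cdot\nu).\tag{2.1}$$
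The rescaled form $q^{d(\nu)}\langle\ ,\ \rangle$ is the one used in [L]. Indeed, $f_i$ has adjoint $q^{-1}K_{\alpha_i}e_i$ for it, since $d(\nu)-d(\nu+\alpha_i)=\nu\cdot\alpha_i+1$.

For $\mu\in W\Lambda$ this basis consists of one vector $u_\mu$, the *extremal vector*, and $\langle u_\mu,u_\mu\rangle=1$. Let $c=\mu\cdot\alpha_i$. If $c\ge0$, then $e_iu_\mu=0$ and $f_i^{(c)}u_\mu=u_{s_i\mu}$. If $c\le0$, then $f_iu_\mu=0$.

**(C) Braid operators** [L, §§5.2, 37.1, 40.1]. The following formulas, applied to vectors of weight $\nu$, define mutually inverse operators on $V(\Lambda)$:
$$T_i=\sum_{-a+b-c=\nu\cdot\alpha_i}(-1)^bq^{b-ac}e_i^{(a)}f_i^{(b)}e_i^{(c)},\qquad
T_i^{-1}=\sum_{a-b+c=\nu\cdot\alpha_i}(-1)^bq^{ac-b}f_i^{(a)}e_i^{(b)}f_i^{(c)} .$$
So the product $T_w$ along a reduced word for $w$ maps $V(\Lambda)^{\mathcal A}_\nu$ onto $V(\Lambda)^{\mathcal A}_{w\nu}$. If $\beta=w\alpha_i$ is positive, there is an element of $\mathbf f_{k\beta}$ that acts as $T_wf_i^{(k)}T_w^{-1}$ on every $V(\Lambda)$.

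**(D) Lusztig's form** [L, §§1.2, 1.4, 14.2]. Give $\mathbf f\otimes\mathbf f$ the product
$$(x\otimes y)(x'\otimes y')=q^{-|y|\cdot|x'|}xx'\otimes yy'.$$
There is an algebra homomorphism $r:\mathbf f\to\mathbf f\otimes\mathbf f$ with
$$r(f_i^{(k)})=\sum_{b+c=k}q^{-bc}f_i^{(b)}\otimes f_i^{(c)}.$$
We write $r(x)=\sum x_1\otimes x_2$ with homogeneous factors. There is a symmetric bilinear form on $\mathbf f$, with distinct $\mathbf f_\gamma$ orthogonal, such that
$$(1,1)=1,\qquad (f_i,f_i)=(1-q^2)^{-1},\qquad (x,yy')=\sum(x_1,y)(x_2,y').$$
The canonical basis of $\mathbf f$ is orthonormal at $q=0$. Hence $(x,x)\ne0$ for $x\neq0$.

**(E) The quantum double relation** [Ta1, §2.1; Ta2, §2]. Take the coproduct $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$ with
$$\Delta e_i=e_i\otimes1+K_{\alpha_i}\otimes e_i,\quad \Delta f_i=f_i\otimes K_{-\alpha_i}+1\otimes f_i,\quad \Delta K_\gamma=K_\gamma\otimes K_\gamma .$$
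Drinfeld's pairing $\tau:U^{\ge0}\times U^{\le0}\to\mathbb Q(q)$ pairs only opposite weights. It satisfies
$$\tau(K_\beta,K_\gamma)=q^{-\beta\cdot\gamma},\qquad\tau(e_i,f_i)=(q^{-1}-q)^{-1},$$
$$\tau(a,bb')=\sum\tau(a_{(1)},b)\tau(a_{(2)},b'),\qquad \tau(a'a,b)=\sum\tau(a,b_{(1)})\tau(a',b_{(2)}),$$
$$\sum\tau(a_{(1)},b_{(1)})\,b_{(2)}a_{(2)}=\sum\tau(a_{(2)},b_{(2)})\,a_{(1)}b_{(1)} .\tag{2.2}$$

We rewrite (2.2) in the notation of (D). Starting from the generators and multiplying, one gets
$$\Delta(x^*)=\sum K_{|x_2|}x_1^*\otimes x_2^*,\qquad \Delta(y)=\sum y_1\otimes K_{-|y_1|}y_2 .$$
For $x,y\in\mathbf f_\gamma$, the rules for $\tau$ give
$$\tau(K_\beta x^*,y)=\tau(x^*,K_{-\beta}y)=q^{\beta\cdot\gamma}\tau(x^*,y).$$
It follows that $\tau((xx')^*,y)=q^{|x|\cdot|x'|}\sum\tau(x^*,y_1)\tau(x'^*,y_2)$ for homogeneous $x,x',y$. By induction on the height of $\gamma$, we get $\tau(x^*,y)=q^{\gamma\cdot\gamma/2}(x,y)$ on $\mathbf f_\gamma$.

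Now let $x,y\in\mathbf f_{d\delta}$, and let $u\in V(\Lambda)$ have weight $\mu$. Put $a=x^*$ and $b=y$ in (2.2), apply both sides to $u$, and pair with $u$. Since $\delta\cdot\gamma=0$, the result is
$$\sum_{\gamma=|x_1|=|y_1|}q^{-\mu\cdot\gamma-\gamma\cdot\gamma/2}(x_1,y_1)\langle x_2^*u,y_2^*u\rangle
=\sum_{\gamma=|x_2|=|y_2|}q^{\mu\cdot\gamma-\gamma\cdot\gamma/2}(x_2,y_2)\langle x_1u,y_1u\rangle .\tag{2.3}$$

## 3. Inner products factor

For each integer $\ell\ge0$, choose an integral weight $\mu_\ell$ with
$$\mu_\ell\cdot\delta=1,\qquad \mu_\ell\cdot\alpha_i=-\ell\quad(i\in I).$$
It has positive level, so it lies in $W\Lambda$ for some dominant $\Lambda$ [Kac, Proposition 5.8]. Put $\xi_\ell=u_{\mu_\ell}\in V(\Lambda)$.

For even $\ell$ we take $\mu_\ell=t_{-\ell\rho}\Lambda_0$, where $2\rho$ is the sum of the positive roots of $X$ and $t_{-\ell\rho}\in W$ is the translation [Kac, §6.5]. Thus $\xi_\ell\in V(\Lambda_0)$ for even $\ell$, and $\xi_0=u_{\Lambda_0}$. For odd $\ell$, the vector $\xi_\ell$ may lie in another level one module.

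Let $\theta$ be the linear function on the root lattice with $\theta(\delta)=0$ and $\theta(\alpha_i)=1$ for $i\in I$. Then
$$\mu_\ell\cdot\gamma=\gamma_0-\ell\,\theta(\gamma).$$

**Lemma 2.** *Suppose that $\ell\ge d-1$ and that $\gamma,\ d\delta-\gamma\in Q^+$. Let $x\in\mathbf f_\gamma$.*

*(a) If $\theta(\gamma)>0$, then $x\xi_\ell=0$.*

*(b) If $\theta(\gamma)\le0$ and $\gamma\ne0$, then $x^*\xi_\ell=0$.*

*Proof.* (a) If $\gamma_0=d$, then $d\delta-\gamma\in\sum_{i\in I}\mathbb N\alpha_i$, which forces $\theta(\gamma)\le0$. So $\gamma_0\le d-1\le\ell$, and hence $\mu_\ell\cdot\gamma\le0$. Also $\gamma\cdot\gamma>0$, because $\gamma\notin\mathbb Z\delta$. Thus $\mu_\ell-\gamma$ has larger square than $\mu_\ell$. By (A) it is not a weight.

(b) Here $\gamma_0\ge1$, so $\mu_\ell\cdot\gamma>0$. Thus $\mu_\ell+\gamma$ has larger square than $\mu_\ell$ and is not a weight. ∎

Define
$$R=\bigoplus_{\theta(\gamma)=0}\mathbf f_\gamma,\qquad J=\sum_{\theta(\gamma)=-\theta(\beta)>0}\mathbf f_\beta\mathbf f_\gamma .$$
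Then $J$ is a graded two-sided ideal of the algebra $R$. Let $S$ be its orthogonal complement in $R$. Since no nonzero vector is isotropic, $R=S\oplus J$. Let $\pi:R\to S$ be the orthogonal projection. For $x\in R$, let $r_0(x)$ be the component of $r(x)$ in $R\otimes R$.

The map $r$ is adjoint to multiplication, so
$$S=\Big\{x\in R:\ r(x)\in\bigoplus_{\theta(\gamma)\le0}\mathbf f\otimes\mathbf f_\gamma\Big\}.\tag{3.1}$$

**Lemma 3.** *The space $S$ is a subalgebra, and $r_0$ is multiplicative on $S$. The map $\pi$ is an algebra homomorphism, and $r_0\pi=(\pi\otimes\pi)r_0$.*

*Proof.* The first sentence follows from (3.1) and the multiplicativity of $r$: a sum of two nonpositive values of $\theta$ is nonpositive, and is zero only if both are zero. Since $J$ is an ideal, $\pi$ is then multiplicative. Taking adjoints in $\pi(xy)=\pi(x)\pi(y)$ gives the last identity, because $\pi$ is self-adjoint. ∎

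Consider series $g=\sum_{d\ge0}g_d$ with $g_0=1$, where $g_d$ is a homogeneous polynomial of degree $d$ in auxiliary central variables, with coefficients in $\mathbf f_{d\delta}$. All maps and forms are extended linearly in these variables. Call $g$ *group-like* if, for all $d$,
$$r_0(g_d)\equiv\sum_{b+c=d}g_b\otimes g_c\pmod{J\otimes R+R\otimes J}.\tag{3.2}$$

**Proposition 4.** *Products of group-like series are group-like. For group-like $g,g'$, the polynomial*
$$B_d(g,g')=\langle g_d\,\xi_\ell,\ g'_d\,\xi_\ell\rangle$$
*is the same for all $\ell\ge d-1$. The symmetric pairing $B=\sum_dB_d$ satisfies*
$$B(g,g'g'')=B(g,g')\,B(g,g'')$$
*for all group-like $g,g',g''$.*

*Proof.* By Lemma 3, $g$ is group-like if and only if $\pi(g)$ satisfies (3.2) with equality. This condition is preserved by products, because $\pi$ and $r_0|_S$ are multiplicative and the twist in (D) is trivial on multiples of $\delta$.

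For $\ell\ge d-1$, Lemma 2(a) shows that $J\cap\mathbf f_{d\delta}$ kills $\xi_\ell$. We may therefore replace each series by its image under $\pi$. So assume that all coefficients lie in $S$ and that (3.2) is an equality.

Put $\Phi_t(g,g')=\sum_dt^d(g_d,g'_d)$ for $t=q^{\pm1}$. This is a power series with constant term $1$. By (D) and (3.2),
$$\Phi_t(g,g'g'')=\Phi_t(g,g')\,\Phi_t(g,g'').\tag{3.3}$$

Apply (2.3) with $x=g_d$, $y=g'_d$ and $u=\xi_\ell$. By (3.1), every term of $r(x)$ has $\theta(|x_2|)\le0\le\theta(|x_1|)$. On the left side, Lemma 2(b) leaves only the term with $|x_2|=0$. On the right side, Lemma 2(a) leaves only the terms of $r_0(x)$ and $r_0(y)$. Hence
$$q^{-d}(g_d,g'_d)=\sum_{b+c=d}q^{c}(g_c,g'_c)\,\langle g_b\xi_\ell,g'_b\xi_\ell\rangle\qquad(0\le d\le\ell+1).$$
These equations say that, for $d\le \ell+1$, the polynomial $\langle g_d\xi_\ell,g'_d\xi_\ell\rangle$ is the part of total degree $2d$ of
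$$\Phi_{q^{-1}}(g,g')\big/\Phi_q(g,g').$$
This quotient does not involve $\ell$, and it is multiplicative by (3.3). ∎

## 4. The monomials

Fix $i\in I$, and let $h$ be the height of $\delta$. In the root system of $X$ one can descend from the highest root $\delta-\alpha_0$ to $\alpha_i$ through positive roots, subtracting one simple root at a time. So we can fix a sequence
$$j_1=0,\qquad j_2,\dots,j_{h-1}\in I,\qquad j_h=i$$
whose partial sums $\beta_t=\alpha_{j_1}+\dots+\alpha_{j_t}$ are real roots for $t<h$, with $\beta_h=\delta$. Define
$$P_{i,k}=f_{j_h}^{(k)}\cdots f_{j_2}^{(k)}f_{j_1}^{(k)}\in\mathbf f_{k\delta},\qquad P_i(z)=\sum_{k\ge0}P_{i,k}z^k .$$

We study these monomials in the modules $V(c\Lambda_0)$, $c\ge0$. For $1<t<h$, the roots $\beta_{t-1}$ and $\beta_t$ have equal length. So $\beta_{t-1}\cdot\alpha_{j_t}=-1$ and $\beta_t=s_{j_t}\beta_{t-1}$. By (B) and induction, for $1\le t<h$,
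$$f_{j_t}^{(c)}\cdots f_{j_1}^{(c)}u_{c\Lambda_0}=u_{c(\Lambda_0-\beta_t)},\quad\text{and }f_{j_t}\text{ kills this vector.}\tag{4.1}$$

Let $L=\sum_{j\in I}\mathbf f f_j$. Then $L\cap R\subseteq J$, and $L\xi_\ell=0$ for every $\ell$. By (A), the annihilator of $u_{c\Lambda_0}$ is $L+\mathbf f f_0^{c+1}$. Therefore
$$x\in\mathbf f_\gamma,\quad\gamma_0=c,\quad xu_{c\Lambda_0}=0\quad\Longrightarrow\quad x\in L.\tag{4.2}$$

**Lemma 5.** *The series $P_i(z)$ is group-like.*

*Proof.* For $\mathbf c\in\mathbb N^h$, put $f^{(\mathbf c)}=f_{j_h}^{(c_h)}\cdots f_{j_1}^{(c_1)}$. By (D),
$$r(P_{i,k})=\sum_{\mathbf b+\mathbf c=(k,\dots,k)}q^{-E}f^{(\mathbf b)}\otimes f^{(\mathbf c)},\qquad
E=\sum_tb_tc_t+\sum_{s<t}b_sc_t\,\alpha_{j_s}\cdot\alpha_{j_t}.$$
If $\mathbf b$ and $\mathbf c$ are constant, with values $b$ and $c$, then $E=bc\,(\delta\cdot\delta)/2=0$. The term is then $P_{i,b}\otimes P_{i,c}$.

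Consider any other term that lies in $R\otimes R$. Let $t$ be the first index with $c_t\ne c_1$. One of $\mathbf b,\mathbf c$ increases at $t$. The argument is the same in both cases, so suppose that $c_1=\dots=c_{t-1}<c_t$.

If $t=h$, then $\theta(|f^{(\mathbf c)}|)=c_h-c_1>0$, contradicting $f^{(\mathbf c)}\in R$. So $t<h$. By (4.1) and (4.2), $f_{j_t}^{(c_t)}\cdots f_{j_1}^{(c_1)}\in L$. Hence $f^{(\mathbf c)}\in L\cap R\subseteq J$. ∎

**Lemma 6.** *For $i,j\in I$ we have $B(P_i(z),P_j(z'))=B_{ij}(zz')$, where*
$$B_{ij}(t)=\begin{cases}\dfrac1{(1-qt)(1-q^{-1}t)}&\text{if } i=j,\\[2mm] 1+t&\text{if } a_{ij}=-1,\\ 1&\text{if } a_{ij}=0.\end{cases}$$

*Proof.* Fix $k\ge1$. By Proposition 4 we may compute the coefficient of $(zz')^k$ on the vector $\xi=\xi_{k-1}$. Put $\nu=\mu_{k-1}-k\delta$ and $\beta=\delta-\alpha_i$. Write $P_{i,k}=f_i^{(k)}M$, where $M=f_{j_{h-1}}^{(k)}\cdots f_{j_1}^{(k)}$.

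We first show that $M\xi$ is an extremal vector up to sign. We have $\beta=w\alpha_0$ with $w=s_{j_{h-1}}\cdots s_{j_2}$. By (C), some $Y\in\mathbf f_{k\beta}$ acts as $T_wf_0^{(k)}T_w^{-1}$. By (B) and (C), $Y$ sends any extremal vector $u_\mu$ with $\mu\cdot\beta=k$ to a unit of $\mathcal A$ times $u_{\mu-k\beta}$.

Take $\mu=k\Lambda_0$. Then (4.1) and (4.2) give $M\equiv\varepsilon Y\pmod L$ for a unit $\varepsilon$. Now take $\mu=\mu_{k-1}$, which also satisfies $\mu\cdot\beta=k$. Since $L\xi=0$, the vector $M\xi$ is a unit times $u_{\nu+k\alpha_i}$. Both vectors are bar-invariant, so
$$M\xi=\pm u_{\nu+k\alpha_i}.$$
For $k=1$ the sign is $+$, by (4.1).

Since $(\nu+k\alpha_i)\cdot\alpha_i=k+1$, the vector $y_i=f_i^{(k+1)}u_{\nu+k\alpha_i}$ is the extremal vector $u_{\nu-\alpha_i}$. Thus
$$P_{i,k}\xi=\pm f_i^{(k)}u_{\nu+k\alpha_i}=\pm e_iy_i .$$
We have $f_ie_iy_i=[k+1]y_i$, so $\langle P_{i,k}\xi,P_{i,k}\xi\rangle=[k+1]$. This is the coefficient of $t^k$ in $B_{ii}(t)$.

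For $i\ne j$, the generators $f_i$ and $e_j$ commute. Hence
$$\langle e_iy_i,e_jy_j\rangle=\langle f_jy_i,f_iy_j\rangle .$$
Now $(\nu-\alpha_i)\cdot\alpha_j=1-k-a_{ij}$. By (B), $f_jy_i=0$ unless $k=1$ and $a_{ij}=-1$. In that case $f_jy_i=f_iy_j=u_{\nu-\alpha_i-\alpha_j}$, and the inner product is $1$. ∎

## 5. Proof of Theorem 1

Fix $d$ and an even $\ell\ge d-1$. Put $\nu=\mu_\ell-d\delta$ and $N=|\mathrm{Par}_n(d)|$. For $\lambda\in \mathrm{Par}_n(d)$, define
$$v_\lambda=\Big(\prod_{i=1}^n\prod_{a\ge1}P_{i,\lambda^{(i)}_a}\Big)\xi_\ell\ \in V(\Lambda_0)^{\mathcal A}_{\nu},$$
with the factors in lexicographic order of $(i,a)$. These $N$ vectors are bar-invariant. Let $G=(\langle v_\lambda,v_\kappa\rangle)$ be their Gram matrix.

### Step 1: $\det G=D_d$

Let $\Gamma$ be the adjacency matrix of the Dynkin diagram of $X$. Then
$$\log B_{ij}(t)=\sum_{s\ge1}C^{(s)}_{ij}\,\frac{t^s}{s},\qquad C^{(s)}=(q^s+q^{-s})\,\mathrm{Id}-(-1)^s\,\Gamma .$$
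The diagram is bipartite, so $\Gamma$ and $-\Gamma$ are conjugate. Hence $\det C^{(s)}=\det[X]_s$.

Take alphabets $z_i=(z_{i1},z_{i2},\dots)$ and $z'_i=(z'_{i1},z'_{i2},\dots)$ for $i\in I$. Write $\mathsf p,\mathsf h,\mathsf m$ for the power sum, complete and monomial symmetric functions. Put
$$z^\lambda=\prod_{i,a}z_{ia}^{\lambda_a^{(i)}},\qquad \mathsf h_\lambda(z)=\prod_i\mathsf h_{\lambda^{(i)}}(z_i),\qquad \mathsf m_\lambda(z)=\prod_i\mathsf m_{\lambda^{(i)}}(z_i).$$
By Proposition 4 and Lemmas 5 and 6, $G_{\lambda\kappa}$ is the coefficient of $z^\lambda z'^\kappa$ in
$$\prod_{i,j,a,b}B_{ij}(z_{ia}z'_{jb})=\exp\Big(\sum_{s\ge1}\frac1s\sum_{i,j}C^{(s)}_{ij}\,\mathsf p_s(z_i)\,\mathsf p_s(z'_j)\Big).\tag{5.1}$$

Let $\varphi$ be the algebra endomorphism of $\mathbb Q(q)[\mathsf p_s(z_i):s\ge1,\ i\in I]$ given by
$$\varphi(\mathsf p_s(z_j))=\sum_iC^{(s)}_{ij}\,\mathsf p_s(z_i).$$
By the Cauchy identity [Mac, I.4], the series (5.1) equals $\sum_\kappa\varphi(\mathsf h_\kappa)(z)\,\mathsf m_\kappa(z')$. Therefore
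$$\varphi(\mathsf h_\kappa)=\sum_\lambda G_{\lambda\kappa}\,\mathsf m_\lambda .$$
Both $(\mathsf h_\lambda)$ and $(\mathsf m_\lambda)$ are unitriangularly related to the products of Schur functions [Mac, I.6]. So $\det G$ is the determinant of $\varphi$ in degree $d$.

Since $\Gamma$ is real symmetric, we can diagonalize each $C^{(s)}$ over $\mathbb R(q)$, with eigenvalues $c_{s,1},\dots,c_{s,n}$. The monomials in the corresponding new generators form an eigenbasis for $\varphi$. In degree $d$ they are indexed by $\lambda\in \mathrm{Par}_n(d)$, with eigenvalues $\prod_{s,i}c_{s,i}^{m_s(\lambda^{(i)})}$. By symmetry, $\sum_\lambda m_s(\lambda^{(i)})=N_{d,s}$ for every $i$. Hence
$$\det G=\prod_{s,i}c_{s,i}^{N_{d,s}}=\prod_s(\det C^{(s)})^{N_{d,s}}=D_d .$$

### Step 2: the $v_\lambda$ form an $\mathcal A$-basis

By (A), the weight space $V(\Lambda_0)_\nu$ has dimension $N$. Let $H_\nu$ be the Gram matrix of its canonical basis. Let $c$ be the determinant of the matrix expressing the $v_\lambda$ in that basis. Then $c\in\mathcal A$ is bar-invariant, and
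$$D_d=c^2\det H_\nu .$$

We have $d(\nu)=d$, so (2.1) shows that the lowest term of $\det H_\nu$ is $q^{-dN}$. The lowest term of $\det[X]_s$ is $q^{-ns}$. Moreover $\sum_s ns\,N_{d,s}=dN$, because both sides are the total size of all elements of $\mathrm{Par}_n(d)$. So the lowest term of $D_d$ is also $q^{-dN}$.

It follows that the lowest term of $c$ is $\pm1$. Since $c$ is bar-invariant, $c=\pm1$. Thus the $v_\lambda$ form an $\mathcal A$-basis, and $\det H_\nu=D_d$.

### Step 3: the other weights in the orbit

Let $\mu$ be any weight of $V(\Lambda_0)$, and let $i\in I\cup\{0\}$. Let $Z\in GL(\mathcal A)$ be the matrix of $T_i:V(\Lambda_0)_\mu\to V(\Lambda_0)_{s_i\mu}$ in the canonical bases. Replacing $q$ by $q^{-1}$ in the formula for $T_i$ gives an operator $\overline T_i$ with matrix $\overline Z$.

The formulas in (C) show that the adjoint of $\overline T_i$ is $T_i^{-1}$. Hence
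$$\overline Z^{\,\mathsf T}H_{s_i\mu}Z=H_\mu .$$
Since $\det Z\in\pm q^{\mathbb Z}$, we have $\det\overline Z\,\det Z=1$, and so $\det H_{s_i\mu}=\det H_\mu$.

Every $w\Lambda_0-d\delta$ lies in $W\nu$, so its Gram determinant in the canonical basis is exactly $D_d$. A change of $\mathcal A$-basis multiplies this by the square of a unit, that is, by an element of $q^{2\mathbb Z}$. This proves Theorem 1. ∎

**Example.** For $X=A_1$ we have $P_{1,k}=f_1^{(k)}f_0^{(k)}$. For $d=2$, the basis consists of $f_1^{(2)}f_0^{(2)}\xi_\ell$ and $f_1f_0f_1f_0\,\xi_\ell$. Formula (5.1) gives
$$G=\begin{pmatrix}[3]&[2]^2\\ [2]^2&2[2]^2\end{pmatrix},\qquad \det G=[2]_1^2\,[2]_2 .$$

## 6. Graded Cartan determinants

For completeness we record the application made in [Ts]. The categorification theorem is used only here.

**Corollary 7.** *Consider a block of weight $d$ of a symmetric group algebra in characteristic $p$, or of a Hecke algebra of type A in quantum characteristic $p\ge2$, graded as in [BK2]. With $n=p-1$ and $N=|\mathrm{Par}_{n}(d)|$, its graded Cartan determinant is*
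$$q^{dN}\prod_{s=1}^d[p]_s^{N_{d,s}}=\prod_{s=1}^d\big(1+q^{2s}+\dots+q^{2s(p-1)}\big)^{N_{d,s}}.$$

This is the formula of [Ts], normalized to have constant term $1$ as in [ASY].

*Proof.* These algebras are split, so we may assume that the field is algebraically closed. Take $X=A_{p-1}$. By [BK2] and [BK3, Theorem 4.18], the Grothendieck group of graded projective modules of the block is $V(\Lambda_0)^{\mathcal A}_{w\Lambda_0-d\delta}$ for some $w$. Under this identification, the graded Cartan pairing is the sesquilinear form for which $u_{\Lambda_0}$ has norm $1$ and $f_i$ has adjoint $q^{-1}K_{\alpha_i}e_i$.

By (B), this form is $(x,y)\mapsto q^d\langle\bar x,y\rangle$. Its Gram determinant is the same in every $\mathcal A$-basis, and in the canonical basis it equals $q^{dN}D_d$. Finally, $\det[A_{p-1}]_s=[p]_s$, by the recurrence $[p+1]_s=[2]_s[p]_s-[p-1]_s$. ∎
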